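\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The L\'evy-Khintchine Formula for General L\'evy Processes under Sublinear and Convex Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the L\'evy-Khintchine formula for every stochastically continuous L\'evy process under a sublinear or convex expectation, with no assumption on decomposition, moments or jumps. The generator determines the process, and its integro-partial differential equation always has a unique viscosity solution. Tight sublinear L\'evy processes are stochastically continuous after a deterministic shift, and then correspond bijectively to compact convex sets of L\'evy triplets. We find exactly which of them have a L\'evy-It\^o decomposition. We also describe all tight infinitely divisible sublinear distributions, and show that the distribution at time one need not determine the process.
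\end{abstract}

\noindent{\footnotesize\textbf{Keywords:} sublinear expectation, convex expectation, L\'evy process, $G$-L\'evy process, L\'evy-Khintchine formula, L\'evy-It\^o decomposition, infinite divisibility}

\section{Introduction}

Peng's notions of distribution and independence (see \cite{Peng}) give a meaning to stationary independent increments under a sublinear expectation. Hu and Peng \cite{HP} defined L\'evy processes in this way. They proved a L\'evy-Khintchine formula for the subclass of $G$-L\'evy processes, namely those of the form $X=X^c+X^d$, where $(X^c,X^d)$ is a L\'evy process with $\E[|X^c_t|^3]=o(t)$ and $\E[|X^d_t|]\le Ct$. Thus a L\'evy-It\^o decomposition is assumed, and the jumps have finite variation. Neufeld and Nutz \cite[p.~71]{NN} single out the extension to jumps of infinite variation as an open problem.

Much is known about the opposite direction. A sublinear L\'evy process is constructed from a given set of triplets by stochastic control in \cite{NN}, and by semigroup methods by Denk, Kupper and Nendel \cite{DKN}, who also consider L\'evy processes under convex expectations. Uniqueness for the associated equation is obtained in \cite{HP,NN,DKN} when the L\'evy measures are tight and the second moments of the small jumps are uniformly small. On the representation problem itself, the closest results that we know are the following. K\"uhn \cite{Kuhn} represents the generator of a sublinear semigroup by L\'evy triplets, assuming that its domain contains $C_c^\infty$. Hu, Jiang, Liang and Peng \cite{HJLP} obtain the formula for certain limit processes whose jumps are stable of index in $(1,2)$. Blessing, Denk, Kupper and Nendel \cite{BDKN} give conditions under which a convex monotone semigroup that is continuous from above is determined by its generator on smooth functions.

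In this paper we solve the representation problem in general. For every stochastically continuous L\'evy process under a convex expectation, we show that
\[
G_X[f]=\lim_{t\downarrow0}\E[f(X_t)-f(0)]t^{-1}
\]
exists for all $f\in C_b^3(\R^d)$ and has a unique L\'evy-Khintchine representation (Theorems \ref{th:gen} and \ref{th:LK}). Every such representation comes from exactly one process in distribution (Theorem \ref{th:exist}), and the comparison theorem holds with neither of the two conditions on the L\'evy measures (Theorem \ref{th:comp}). If the expectation is sublinear and $X_1$ is tight, which is automatic in the framework of \cite{HP}, stochastic continuity need not be assumed either (Theorem \ref{th:tight}). The formula can fail when continuity and tightness are both dropped. Two classical facts turn out to have no sublinear counterpart: a L\'evy-It\^o decomposition exists only under a condition on the small jumps, which we identify (Theorem \ref{th:ito}), and different processes can have the same distribution at time one (Theorem \ref{th:nonunique}).

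Section 2 fixes the notation, and Section 3 contains the small time estimate on which the paper rests. The generator is obtained in Section 4 and represented in Section 5, and the converse is proved in Section 6. Sections 7 to 9 treat tight sublinear processes, their decomposition, and infinitely divisible distributions. The comparison theorem is proved in the Appendix.

\section{Basic settings}

\subsection{Notation}

We write $\|\cdot\|$ for the supremum norm, $\BUC$ for the bounded uniformly continuous functions on $\R^d$, and $C_0$ for the continuous functions vanishing at infinity. The space $C_b^m$ carries the norm $\|f\|_m=\sum_{j\le m}\|D^jf\|$. The bounded Lipschitz functions form the space $C_{b.Lip}$, which is dense in $\BUC$. If the supremum norm and the Lipschitz constant of $\phi$ are at most $M$, then for $0<\eps\le1$ mollification gives $f\in C_b^\infty$ with
\begin{equation}\label{moll}
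\|f-\phi\|\le M\eps,\qquad \|f\|_m\le CM\eps^{-m}\quad(m=2,3).
\end{equation}
We put
\[
\rho(z)=1\wedge|z|,\qquad w(z)=\frac{|z|^2}{1+|z|^2},\qquad h(z)=\frac{z}{1+|z|^2},
\]
and fix a smooth $\chi:\R^d\to[0,1]$ equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. We write $\rho_R$, $w_R$, $\chi_R$ for $\rho(\cdot/R)$, $w(\cdot/R)$, $\chi(\cdot/R)$. For $f\in C_b^2$ we have
\begin{align}
|f(z)-f(0)-\langle Df(0),h(z)\rangle|&\le4\|f\|_2\,w(z),\label{taylor}\\
|f-f\chi_N|&\le2\|f\|\,w_N.\label{cut}
\end{align}

Two facts on a real valued convex functional $\Phi$ on a linear space are used often. By the Hahn-Banach theorem, $\Phi$ has at each $f$ a \emph{supporting functional}, that is, a linear $L$ with $\Phi[g]\ge\Phi[f]+L[g-f]$ for all $g$. If the space is normed and $|\Phi|\le B$ on the ball of radius $M+1$, then $\Phi$ is $2B$-Lipschitz on the ball of radius $M$.

\subsection{Convex expectations and distributions}

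Let $\mathcal H$ be a linear space of real functions on a set $\Omega$, containing the constants. A \emph{convex expectation} is a monotone convex functional $\E:\mathcal H\to\R$ with $\E[c]=c$ for $c\in\R$. It satisfies $\E[\xi+c]=\E[\xi]+c$. It is \emph{sublinear} if it is also positively homogeneous.

A random vector is a map $X:\Omega\to\R^d$ such that $\varphi(X)\in\mathcal H$ for all $\varphi\in C_{b.Lip}$. We do not ask that $X\in\mathcal H^d$. Its \emph{distribution} is $F[\varphi]=\E[\varphi(X)]$, extended by continuity to $\BUC$. More generally, any convex expectation on $\BUC$ is called a distribution. A random vector $Y$ is \emph{independent from} $X$ if $\E[\varphi(X,Y)]=\E[\E[\varphi(x,Y)]_{x=X}]$ for all bounded Lipschitz $\varphi$.

A distribution $F$ defines the \emph{convolution operator} $T\varphi(x)=F[\varphi(x+\cdot)]$ on $\BUC$. This operator is monotone and convex, and it commutes with translations and with the addition of constants. Hence it is a contraction, it does not increase Lipschitz constants, and $\|T^k\varphi-\varphi\|\le k\|T\varphi-\varphi\|$.

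A supporting functional $\mu$ of $F$ at $f$ is a linear distribution, as one sees by testing with $f\pm1$ and with $f-\varphi$, $\varphi\ge0$. If $F$ is sublinear, then $\mu\le F$ and $\mu[f]=F[f]$.

\begin{definition}
A distribution $F$, or a random vector with this distribution, is tight if $\lim_{R\to\infty}F[Kw_R]=0$ for each $K>0$.
\end{definition}

Since $w\le\rho\le\eps+w/\eps$ for all $\eps>0$, a sublinear $F$ is tight if and only if $F[\rho_R]\to0$. This holds if $\E[|X|]<\infty$, and so for all random vectors in the sense of \cite{HP}.

\section{L\'evy processes}

\begin{definition}
Let $(X_t)_{t\ge0}$ be such that each $(X_{t_1},\dots,X_{t_n})$ is a random vector. It is a L\'evy process if $X_0=0$ and, for all $s,t\ge0$, the increment $X_{t+s}-X_t$ has the distribution of $X_s$ and is independent from $(X_{t_1},\dots,X_{t_n})$ whenever $t_1,\dots,t_n\le t$. It is stochastically continuous if $\E[\varphi(X_t)]\to\varphi(0)$ as $t\downarrow0$ for all $\varphi\in C_{b.Lip}$.
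\end{definition}

We denote by $F_t$ the distribution of $X_t$ and by $S_t$ its convolution operator. Then $S_0$ is the identity, $S_{t+s}=S_tS_s$, and this semigroup determines the finite dimensional distributions. Conversely, every semigroup of convolution operators belongs to a L\'evy process: one takes the canonical process on the space of c\`adl\`ag paths and defines $\E$ on cylinder functions by backward recursion, as in \cite[Section 6]{HP}. This $\E$ is sublinear if the $S_t$ are. We identify processes with the same semigroup.

Each $\varphi\in C_{b.Lip}$ satisfies $|\varphi(x+z)-\varphi(x)|\le K\rho(z)$ for some $K$. Therefore stochastic continuity implies $\|S_t\varphi-\varphi\|\to0$ for all $\varphi\in\BUC$. Our aim in this section is to improve this to the rate $O(t)$ for smooth functions. The first lemma is a variant of the classical truncation inequalities for characteristic functions. A linear distribution need not be countably additive, so the proof has to account for mass at infinity.

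\begin{lemma}\label{le:lin}
Let $\mu$ be a linear distribution with convolution operator $T$. If $k\ge1$ and $T^k\rho(0)\le\eps\le1/4$, then
\[
|\mu[f]-f(0)|\le c_d\,\eps\,\|f\|_2/k\qquad\text{for }f\in C_b^2,
\]
where $c_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $\nu$ be the subprobability measure that represents $\mu$ on $C_0$. For $\varphi\ge0$ we have $\mu[\varphi]\ge\mu[\varphi\chi_N]\to\int\varphi\,d\nu$, so $\mu-\nu$ is a positive functional on $\BUC$. The operator $T$ preserves $C_0$ and is given there by $\nu$. As $1-\rho\in C_0$, the hypothesis reads
\[
1-\nu^{*k}(\R^d)+\int\rho\,d\nu^{*k}\le\eps .
\]
Let $\psi(\xi)=\int e^{i\langle\xi,z\rangle}\nu(dz)$. For $|\xi|\le1$ we have $|e^{i\langle\xi,z\rangle}-1|\le2\rho(z)$, and so $|\psi(\xi)^k-1|\le2\eps\le1/2$. Since $\psi$ is continuous and $\psi(0)>0$, on the unit ball $\psi=\exp(k^{-1}\log\psi^k)$ with the principal logarithm, and $|\log\psi^k|\le4\eps$. Hence $|\psi(\xi)-1|\le8\eps/k$ for $|\xi|\le1$. This gives
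\[
1-\nu(\R^d)\le\frac{8\eps}k,\qquad\Big|\int(e^{i\langle\xi,z\rangle}-1)\,\nu(dz)\Big|\le\frac{16\eps}k .
\]
The average of $1-\cos\langle\xi,z\rangle$ over $|\xi|\le1$ is at least $c\rho(z)^2$, so the real part yields $\int\rho^2d\nu\le C\eps/k$. The imaginary part yields $|\int\sin z_j\,\nu(dz)|\le16\eps/k$ for each $j$. By Taylor's formula,
\[
\Big|f(z)-f(0)-\sum_j\partial_jf(0)\sin z_j\Big|\le C\|f\|_2\,\rho(z)^2 .
\]
Thus $|\int(f-f(0))\,d\nu|\le C\eps\|f\|_2/k$. The functional $\mu-\nu$ contributes at most $2\|f\|(1-\nu(\R^d))$.
\end{proof}

Applying the lemma to supporting functionals, after the change of scale $z\mapsto z/R$, we obtain the following.

\begin{corollary}\label{co:sub}
If $T$ is a sublinear convolution operator and $T^k\rho_R(0)\le\eps\le1/4$, then $k\|Tf-f\|\le c_d\,\eps\,\|f(R\,\cdot)\|_2$ for $f\in C_b^2$.
\end{corollary}

\begin{proposition}\label{pr:lip}
Let $X$ be a stochastically continuous L\'evy process under a convex expectation. There is a nondecreasing function $\Lambda:[0,\infty)\to[0,\infty)$ such that
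\[
\|S_tf-f\|\le t\,\Lambda(\|f\|_2)\qquad\text{for }t\ge0,\ f\in C_b^2 .
\]
\end{proposition}

\begin{proof}
Given $M>0$, put $\eps=\min\{1/4,1/(c_dM)\}$ and $K=(2M+2)/\eps$. Choose $\tau>0$ such that $F_s[K\rho]\le1$ for $s\le2\tau$.

Let $0<t\le\tau$ and $\|f\|_2\le M$. Let $\mu$ support $F_t$ at $f$, let $T$ be its operator, and put $\beta=\mu[f]-F_t[f]$. Then $\mu-\beta\le F_t$ and $0\le\beta\le2M$. By iteration, $T^k\varphi-k\beta\le S_{kt}\varphi$ for all $k$ and $\varphi$. We take
\[
k=\lceil(\beta+t/\tau)^{-1}\rceil .
\]
Then $k\beta\le1+2M$ and $kt\le2\tau$. Hence $KT^k\rho(0)\le2+2M$, that is, $T^k\rho(0)\le\eps$. Lemma \ref{le:lin} gives
\[
F_t[f]-f(0)=\mu[f]-f(0)-\beta\le1/k-\beta\le t/\tau .
\]
The same bound holds for $-f$ and for the translates of $\pm f$. As $F_t[f]\ge-F_t[-f]$, we get $\|S_tf-f\|\le t/\tau$ for $t\le\tau$. The semigroup law extends this to all $t$.
\end{proof}

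\section{Characterization of L\'evy processes}

\begin{definition}
A generator is a convex functional $G:C_b^3\to\R$ such that $G[0]=0$, $G[f+c]=G[f]$ for $c\in\R$, and $G[f]\ge G[g]$ whenever $f\ge g$ and $f(0)=g(0)$. We write $Af(x)=G[f(x+\cdot)]$.
\end{definition}

By (\ref{taylor}), a generator satisfies
\begin{equation}\label{Gbound}
-G[-f]\le G[f]\le G[\langle Df(0),h\rangle+4\|f\|_2\,w].
\end{equation}
A convex function of finitely many variables is locally bounded. Therefore $G$ is bounded, and hence Lipschitz for $\|\cdot\|_2$, on every $\|\cdot\|_2$-ball of $C_b^3$.

To show that difference quotients converge, we compare the increment of the semigroup at time zero with later increments, as is done in \cite[Section 4]{HP}. Proposition \ref{pr:lip} replaces the moment assumptions made there.

\begin{lemma}\label{le:step}
Let $m\in\{2,3\}$ and $0<\delta\le1$, and let $\Lambda$ be nondecreasing. Suppose that a convolution operator $T$ satisfies $\|Tf-f\|\le\delta\Lambda(\|f\|_m)$ for all $f\in C_b^m$. Then for $\|f\|_{m+1}\le M$ and $k\ge1$,
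\[
\Big\|\frac{T^kf-f}{k\delta}-\frac{Tf-f}{\delta}\Big\|\le\omega(k\delta),
\]
where $\omega$ is nondecreasing, $\omega(0+)=0$, and $\omega$ depends only on $M$, $\Lambda$, $m$ and $d$.
\end{lemma}

\begin{proof}
Put $g=(Tf-f)/\delta$. The convex functional $\phi\mapsto(T\phi(0)-\phi(0))/\delta$ is $2\Lambda(M+1)$-Lipschitz on the $\|\cdot\|_m$-ball of radius $M$. Also $\|f(x+\cdot)-f(y+\cdot)\|_m\le M|x-y|$. So the supremum norms and Lipschitz constants of $f$ and $f\pm g$ are bounded by some $M'$ depending only on $M$ and $\Lambda$. If $\phi$ is one of these three functions, (\ref{moll}) gives $\|T^j\phi-\phi\|\le\omega_0(j\delta)$, where
\[
\omega_0(t)=\inf_{0<\eps\le1}\{2M'\eps+t\Lambda(CM'\eps^{-m})\}.
\]
The function $s\mapsto T^j(f+sg)(x)$ is convex and $f+\delta g=Tf$. Therefore
\[
T^jf-T^j(f-g)\le\frac{T^{j+1}f-T^jf}{\delta}\le T^j(f+g)-T^jf .
\]
Both outer terms differ from $g$ by at most $2\omega_0(j\delta)$. Averaging over $j=0,\dots,k-1$ gives the claim with $\omega=2\omega_0$.
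\end{proof}

\begin{theorem}\label{th:gen}
Let $X$ be a stochastically continuous L\'evy process under a convex expectation. Then
\[
G_X[f]:=\lim_{t\downarrow0}\E[f(X_t)-f(0)]t^{-1}
\]
exists for every $f\in C_b^3$, and $G_X$ is a generator. Moreover, for each $M$,
\begin{equation}\label{unif}
\lim_{t\downarrow0}\ \sup_{\|f\|_3\le M}\Big\|\frac{S_tf-f}{t}-Af\Big\|=0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\|f\|_3\le M$ and $g_t=(S_tf-f)/t$. For $0<s<t\le1$ put $k=\lfloor t/s\rfloor$. Proposition \ref{pr:lip} gives $\|g_t-g_{ks}\|\le2\Lambda(M)s/t$. Lemma \ref{le:step} with $T=S_s$ and $m=2$ gives $\|g_{ks}-g_s\|\le\omega(t)$. Hence
\[
\limsup_{s\downarrow0}\|g_s-g_t\|\le\omega(t).
\]
So $g_s$ is uniformly Cauchy as $s\downarrow0$, and its limit is within $\omega(t)$ of $g_t$. Each functional $f\mapsto(F_t[f]-f(0))/t$ is a generator, and so is the limit.
\end{proof}

For a generator $G$ and $\varphi\in\BUC$ we consider the equation
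\begin{equation}\label{pide}
\partial_tu(t,x)-G[u(t,x+\cdot)]=0,\qquad u(0,\cdot)=\varphi .
\end{equation}
We use the notion of solution of \cite{HP,NN}.

\begin{definition}
A bounded upper semicontinuous function $u$ on $[0,\infty)\times\R^d$ is a viscosity subsolution of (\ref{pide}) if $u(0,\cdot)\le\varphi$, and $\partial_t\psi(t,x)\le G[\psi(t,x+\cdot)]$ whenever $t>0$, $\psi\in C_b^{2,3}$, $\psi\ge u$ and $\psi(t,x)=u(t,x)$. Supersolutions are defined by reversing the inequalities and the semicontinuity. A viscosity solution is a function with both properties.
\end{definition}

\begin{theorem}\label{th:visc}
For $X$ as in Theorem \ref{th:gen} and $\varphi\in\BUC$, the function $u(t,x)=S_t\varphi(x)$ is the unique viscosity solution of (\ref{pide}) with $G=G_X$.
\end{theorem}

\begin{proof}
The function $u$ is bounded and uniformly continuous. If $\psi$ touches $u$ from above at $(t,x)$, then by (\ref{unif})
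\[
\psi(t,x)=S_\delta u(t-\delta)(x)\le S_\delta\psi(t-\delta)(x)=\psi(t-\delta,x)+\delta A\psi(t-\delta)(x)+o(\delta).
\]
The difference $\psi(t-\delta)-\psi(t)$ tends to zero uniformly and is bounded in $C_b^3$, so it tends to zero in $\|\cdot\|_2$. Dividing by $\delta$, we get the subsolution inequality. The supersolution inequality follows in the same way. Uniqueness is Theorem \ref{th:comp} in the Appendix.
\end{proof}

\section{L\'evy-Khintchine representation of $G_X$}

A \emph{L\'evy triplet} $(v,q,a)$ consists of a measure $v$ on $\R^d\setminus\{0\}$ with $\int w\,dv<\infty$, a vector $q$, and a nonnegative symmetric matrix $a$. Without tightness, a limit of L\'evy measures may carry mass at infinity. We therefore call $\theta=(v,q,a,\kappa)$ an \emph{extended triplet} if, in addition, $\kappa$ is a positive linear functional on $\BUC$ that vanishes on $C_0$. L\'evy triplets are the case $\kappa=0$. We put
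\begin{align*}
L_\theta f={}&\int\big(f(z)-f(0)-\langle Df(0),h(z)\rangle\big)v(dz)+\langle Df(0),q\rangle\\
&+\frac12\tr[D^2f(0)a]+\kappa[f-f(0)]
\end{align*}
and
\begin{equation}\label{size}
|\theta|:=\int w\,dv+|q|+\tr[a]+\kappa[1]=\max_{|e|\le1}L_\theta(w+\langle e,h\rangle).
\end{equation}
By (\ref{taylor}), $|L_\theta f|\le4|\theta|\,\|f\|_2$.

The next lemma is a form of Courr\`ege's theorem \cite{Cou}. The passage from it to nonlinear generators by the Hahn-Banach theorem follows \cite{HP,Kuhn}.

\begin{lemma}\label{le:cou}
The map $\theta\mapsto L_\theta$ is a bijection from the set $\mathcal T$ of extended triplets onto the set of linear generators.
\end{lemma}

\begin{proof}
Each $L_\theta$ is a linear generator. Conversely, let $L$ be one. On $C_c^3(\R^d\setminus\{0\})$ it is positive, so it is given there by a Radon measure $v$. Monotonicity gives $\int w\,dv\le Lw$. It follows that
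\[
\kappa[f]=\lim_{N\to\infty}L((1-\chi_N)f)
\]
exists for $f\in C_b^3$. This functional is positive, so it extends to $\BUC$, and it vanishes on $C_0$.

Now $L'=L-L_{(v,0,0,\kappa)}$ is continuous for $\|\cdot\|_2$, and it vanishes on constants and on functions that are zero near the origin. If $f$ vanishes at the origin together with its first two derivatives, then $L'f=L'(f\chi_\eps)\to0$, because $\|f\chi_\eps\|_2=O(\eps)$. Hence $L'f=\langle Df(0),q\rangle+\frac12\tr[D^2f(0)a]$ for some vector $q$ and symmetric matrix $a$. For $f=\langle\xi,\cdot\rangle^2\chi_\eps$ we get $\langle a\xi,\xi\rangle\ge-\int f\,dv\to0$, so $a\ge0$. Applied to $L=L_\theta$, this procedure returns $\theta$.
\end{proof}

We give $\mathcal T$ the topology of pointwise convergence of $L_\theta$ on $C_b^3$. It is then a closed convex cone in the algebraic dual of $C_b^3$. The function $|\theta|$ is continuous by (\ref{size}), and the sets $\{|\theta|\le r\}$ are compact by Tychonoff's theorem. A \emph{penalty} is a convex lower semicontinuous function $\alpha:\mathcal T\to[0,\infty]$ with $\min\alpha=0$ and $\alpha(\theta)/|\theta|\to\infty$ as $|\theta|\to\infty$.

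\begin{lemma}\label{le:dual}
The formulas
\[
G[f]=\max_{\theta\in\mathcal T}\{L_\theta f-\alpha(\theta)\},\qquad\alpha(\theta)=\sup_{f\in C_b^3}\{L_\theta f-G[f]\}
\]
define mutually inverse bijections between generators and penalties. Given $G$ and $M$, there is an $r$ such that all maximizers for functions with $\|f\|_2\le M$ satisfy $|\theta|+\alpha(\theta)\le r$. The generator $G$ is sublinear if and only if $\alpha$ is zero on a nonempty compact convex set and infinite elsewhere.
\end{lemma}

\begin{proof}
Let $G$ be a generator and define $\alpha$ by the second formula. It is nonnegative, convex and lower semicontinuous. Let $L$ support $G$ at $f$. Testing with $f\pm1$ and with $f-g$, where $g\ge0=g(0)$, shows that $L$ is a linear generator. So $L=L_\theta$ and $G[f]=L_\theta f-\alpha(\theta)$. This proves the first formula, and $f=0$ gives $\min\alpha=0$.

Every maximizer satisfies $L_\theta g\le G[f+g]-G[f]$ for all $g$. By (\ref{Gbound}) and (\ref{size}) this bounds $|\theta|$ in terms of $M$, and then $\alpha(\theta)=L_\theta f-G[f]$ is bounded too. For every $K>0$, (\ref{size}) also gives
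\[
\alpha(\theta)\ge K|\theta|-\max_{|e|\le1}G[K(w+\langle e,h\rangle)].
\]
Thus $\alpha$ is a penalty.

Conversely, if $\alpha$ is a penalty, then $\sup_\theta\{L_\theta f-\alpha(\theta)\}$ is finite and defines a generator. Its conjugate is $\alpha$ by the Fenchel-Moreau theorem. Finally, $G$ is positively homogeneous exactly when $\alpha$ takes only the values $0$ and $\infty$, and the zero set of a penalty is convex, closed and bounded.
\end{proof}

Theorem \ref{th:gen} and Lemma \ref{le:dual} together give the general L\'evy-Khintchine formula.

\begin{theorem}\label{th:LK}
Let $X$ be a stochastically continuous L\'evy process under a convex expectation. There is a unique penalty $\alpha$ such that
\begin{equation}\label{LKc}
G_X[f]=\max_{\theta\in\mathcal T}\{L_\theta f-\alpha(\theta)\}\qquad\text{for all }f\in C_b^3 .
\end{equation}
If the expectation is sublinear, there is a unique nonempty compact convex set $\Theta\subset\mathcal T$ such that $G_X[f]=\max_{\theta\in\Theta}L_\theta f$, namely $\Theta=\{\theta:L_\theta\le G_X\}$.
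\end{theorem}

We shall see in Proposition \ref{pr:tight} that the term $\kappa$ is absent exactly when $X_1$ is tight.

\section{Existence of L\'evy processes}

Fix a generator $G$ with penalty $\alpha$. Let $T_n$ be convolution operators, and let $\delta_n\in(0,1]$ tend to zero. We call $(T_n,\delta_n)$ a \emph{scheme for $G$} if, for each $M$,
\[
\lim_{n\to\infty}\ \sup_{\|f\|_3\le M}\Big\|\frac{T_nf-f}{\delta_n}-Af\Big\|=0 .
\]
The following lemma is a product formula of Chernoff type; see \cite{BDKN} for such formulas under continuity from above. Its proof uses Krylov's observation that mollification preserves supersolutions of a convex equation \cite{Kry,BJ}. We fix a smooth probability density $\zeta$ with compact support in $(0,1)\times\{|y|<1\}$ and write
\begin{equation}\label{kry}
u^\eps(t,x)=\iint u(t+\eps s,x+\eps y)\,\zeta(s,y)\,ds\,dy .
\end{equation}

\begin{lemma}\label{le:scheme}
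If $(T_n,\delta_n)$ is a scheme for $G$, then $S_t\varphi=\lim_nT_n^{\lfloor t/\delta_n\rfloor}\varphi$ exists in $\BUC$ for all $t\ge0$ and $\varphi\in\BUC$. The limit does not depend on the scheme. It is the semigroup of a stochastically continuous L\'evy process with generator $G$.
\end{lemma}

\begin{proof}
The quantity $\Lambda(M)=\sup_n\sup_{\|f\|_3\le M}\|T_nf-f\|/\delta_n$ is finite. Since all operators are contractions, we may assume $\varphi\in C_b^3$. Then $u_n(t)=T_n^{\lfloor t/\delta_n\rfloor}\varphi$ satisfies $u_n(t+\delta_n)=T_nu_n(t)$ and
\begin{equation}\label{reg}
|u_n(t,x)-u_n(s,y)|\le C(|t-s|+|x-y|+\delta_n).
\end{equation}
Fix $\eps>0$. Then $\|u_n^\eps-u_n\|\le C(\eps+\delta_n)$, and each derivative of $u_n^\eps$ is bounded uniformly in $n$. Jensen's inequality and translation invariance give $T_nu_n^\eps(t)\le u_n^\eps(t+\delta_n)$. Hence $Au_n^\eps\le\partial_tu_n^\eps+o(1)$ as $n\to\infty$, uniformly in $(t,x)$.

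Let $(\tilde T_n,\tilde\delta_n)$ be a second scheme, with iterates $\tilde u_n$. Then
\[
\tilde T_nu_n^\eps(t)=u_n^\eps(t)+\tilde\delta_n(Au_n^\eps(t)+o(1))\le u_n^\eps(t+\tilde\delta_n)+\tilde\delta_n\,o(1).
\]
We iterate this inequality, starting from $\varphi\le u_n^\eps(0)+C(\eps+\delta_n)$, and obtain
\[
\tilde u_n(t)\le u_n(t)+C(\eps+\delta_n+\tilde\delta_n)+t\,o(1).
\]
Let $n\to\infty$ and then $\eps\downarrow0$. Since the two schemes can be exchanged, $\|\tilde u_n(t)-u_n(t)\|\to0$. Applied to pairs of subsequences of one scheme, this shows that $u_n(t)$ is a Cauchy sequence. So the limit exists and is independent of the scheme.

Each $S_t$ is a convolution operator. By (\ref{reg}), $S_{t+s}=S_tS_s$ and $\|S_t\varphi-\varphi\|\le Ct$. Lemma \ref{le:step} with $m=3$ gives, in the limit, $\|(S_tf-f)/t-Af\|\le\omega(t)$ for $f\in C_b^4$. Thus the generator provided by Theorem \ref{th:gen} equals $G$ on $C_b^4$. This space is dense in $C_b^3$ for $\|\cdot\|_2$, so the two generators coincide.
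\end{proof}

It remains to construct one scheme. We use the envelope of Nisio \cite{Nisio}, as in \cite{DKN}. Given $\theta=(v,q,a,\kappa)$, let $\Pi_t$ be the semigroup on $\BUC$ of the classical L\'evy process with triplet $(v,q,a)$ (see \cite{Sato}), and let
\[
J\varphi(x)=\kappa[\varphi(x+\cdot)]-\kappa[1]\varphi(x).
\]
The bounded operator $J$ commutes with translations, and hence with $\Pi_t$. So $P_t^\theta=e^{tJ}\Pi_t$ is a semigroup of linear convolution operators. With $A_\theta f(x)=L_\theta f(x+\cdot)$, it satisfies
\begin{equation}\label{dynkin}
P_t^\theta f-f=\int_0^tP_s^\theta A_\theta f\,ds\qquad\text{for }f\in C_b^3 .
\end{equation}
For $f\in C_b^\infty$, the function $U(t,x)=P_t^\theta f(x)$ has bounded derivatives of all orders and solves $\partial_tU=A_\theta U$. Define
\begin{equation}\label{nisio}
I_\delta\varphi=\sup\{P_\delta^\theta\varphi-\delta\alpha(\theta):|\theta|\le\delta^{-1/9}\}.
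\end{equation}
For small $\delta$ the range of $\theta$ contains a zero of $\alpha$, and then $I_\delta$ is a convolution operator.

\begin{theorem}\label{th:exist}
Formula (\ref{LKc}) is a bijection between stochastically continuous L\'evy processes under convex expectations and penalties. Sublinear processes correspond to nonempty compact convex subsets of $\mathcal T$. Moreover, $S_t\varphi=\lim_nI_{t/n}^n\varphi$ for $t>0$, and
\begin{equation}\label{dom}
P_t^\theta\varphi-t\alpha(\theta)\le S_t\varphi\qquad\text{for }\theta\in\mathcal T,\ \varphi\in\BUC .
\end{equation}
\end{theorem}

\begin{proof}
Let $\|f\|_3\le M$ and $|\theta|\le R:=\delta^{-1/9}$. The supremum norm and the Lipschitz constant of $g=A_\theta f$ are at most $4RM$. By (\ref{dynkin}), and (\ref{moll}) with $\eps=\delta^{1/3}$,
\[
\Big\|\frac{P_\delta^\theta f-f}{\delta}-g\Big\|\le\sup_{s\le\delta}\|P_s^\theta g-g\|\le CRM(\eps+\delta R\eps^{-2})\le CM\delta^{1/9}.
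\]
By Lemma \ref{le:dual}, for small $\delta$ the range in (\ref{nisio}) contains the maximizers for all such $f$ and their translates. So $(I_{\delta_n},\delta_n)$ is a scheme for $G$ whenever $\delta_n\to0$. Lemma \ref{le:scheme} now gives existence and the product formula, from which (\ref{dom}) follows. If $G$ is sublinear, so are $I_\delta$ and $S_t$.

If a stochastically continuous process has generator $G$, then its own operators $(S_{1/n},1/n)$ form a scheme by (\ref{unif}). Since $S_{\lfloor nt\rfloor/n}\varphi\to S_t\varphi$, Lemma \ref{le:scheme} shows that $G$ determines the semigroup.
\end{proof}

\begin{proposition}\label{pr:tight}
For $X$ as in Theorem \ref{th:LK}, the following are equivalent.
\begin{description}
\item[(a)] $X_1$ is tight.
\item[(b)] $\kappa=0$ whenever $\alpha(\theta)<\infty$.
\item[(c)] Every $X_t$ is tight.
\end{description}
In the sublinear case they are also equivalent to $\lim_{R\to\infty}G_X[w_R]=0$.
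\end{proposition}

\begin{proof}
Assume (a). Since $1-w_R\in C_0$, we have $P_1^\theta(1-w_R)\le e^{-\kappa[1]}$. By (\ref{dom}),
\[
K(1-e^{-\kappa[1]})\le\alpha(\theta)+F_1[Kw_R].
\]
Letting $R\to\infty$ and then $K\to\infty$ gives (b).

Next, $L_\theta w_N$ decreases to $\kappa[1]$ as $N\to\infty$. By Dini's theorem it tends to zero uniformly on any compact set of L\'evy triplets. In the sublinear case this shows that (b) is equivalent to $G_X[w_R]\to0$.

Assume (b) and fix $K$. For $R\ge N\ge1$ and $x\in\R^d$, the function $g=K(w_R(x+\cdot)-w_R(x))$ satisfies
\[
\|g\|\le K,\qquad\|g\|_2\le CK,\qquad\|g\chi_N\|_2\le CKN/R .
\]
Its maximizers lie in a compact set $\Gamma=\{|\theta|+\alpha(\theta)\le r\}$ that does not depend on $R$ or $x$. By (\ref{cut}),
\[
A(Kw_R)(x)=G_X[g]\le CrKN/R+2K\sup_{\theta\in\Gamma}L_\theta w_N .
\]
Hence $\limsup_{R\to\infty}\sup_xA(Kw_R)(x)\le0$. Iterating (\ref{unif}) gives $S_tf\le f+t\sup_xAf(x)$ for $f\in C_b^3$. Taking $f=Kw_R$ proves (c), which contains (a).
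\end{proof}

\section{Tight L\'evy processes under sublinear expectations}

We call a L\'evy process \emph{regular} if it is sublinear, tight and stochastically continuous. All $G$-L\'evy processes are regular. Even classically, a discontinuous additive function of time has stationary independent increments. The next theorem shows that for tight sublinear processes this is the only obstacle to regularity. It applies to every L\'evy process in the sense of \cite{HP}.

\begin{theorem}\label{th:tight}
Let $X$ be a L\'evy process under a sublinear expectation such that $X_1$ is tight. There is a unique additive function $\gamma:[0,\infty)\to\R^d$ with $\gamma(1)=0$ such that $X_t-\gamma(t)$ is regular. There is a unique nonempty compact convex set $\Theta$ of L\'evy triplets such that, for all $f\in C_b^3$ with $f(0)=0$,
\begin{align*}
\lim_{t\downarrow0}\frac{\E[f(X_t-\gamma(t))]}{t}=\max_{(v,q,a)\in\Theta}\Big\{&\int\Big(f(z)-\frac{\langle Df(0),z\rangle}{1+|z|^2}\Big)v(dz)\\
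&+\langle Df(0),q\rangle+\frac12\tr[D^2f(0)a]\Big\}.
\end{align*}
Every pair $(\gamma,\Theta)$ of this kind belongs to exactly one process.
\end{theorem}

\begin{proof}
In view of Theorems \ref{th:LK} and \ref{th:exist} and Proposition \ref{pr:tight}, only the first assertion needs proof.

Choose $R$ with $F_1[\rho_R]\le1/4$. Corollary \ref{co:sub} with $T=S_{1/n}$ and $k=n$ gives $\|S_rf-f\|\le Cr\|f\|_2$ for $r=1/n$, and hence for all rational $r\ge0$. So $\bar S_t\varphi=\lim_{r\to t,\,r\in\mathbb Q}S_r\varphi$ defines a stochastically continuous sublinear semigroup. As $\bar S_1=S_1$, every $\bar S_t$ is tight by Proposition \ref{pr:tight}.

We record two consequences. First, $\bar S_t\chi_N\in C_0$, because $\chi_N(x+\cdot)\le2w_R$ when $|x|\ge2N+R$. Second, $S_t\chi_N\not\equiv0$ for large $N$. Indeed, for an integer $n>t$,
\[
S_{n-t}S_t\chi_N(0)=\bar S_n\chi_N(0)\ge1-2\bar S_nw_N(0)>0 .
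\]

Fix $t>0$ and rationals $0<r<t<r'$. Put $g=S_{r'-t}\rho$ and $\eta=F_{t-r}[g]=F_{r'-r}[\rho]$. Then $\inf g\le\eta$, so there is a point $y$ with $g(y)\le\eta+r'-r$. Applying $F_{r'-t}$ in the variable $z$ to
\[
\rho(x-y)\le\rho(x+z)+\rho(y+z)
\]
gives $\rho(x-y)\le g(x)+g(y)$. Applying $F_{t-r}$ in the variable $x$ then gives $F_{t-r}[\rho(\cdot-y)]\le2\eta+r'-r$. Therefore, for $\varphi\in C_{b.Lip}$,
\[
\|S_t\varphi-S_r\varphi(\cdot+y)\|\le\|S_{t-r}\varphi-\varphi(\cdot+y)\|\le C_\varphi(2\eta+r'-r).
\]
As $r\uparrow t$ and $r'\downarrow t$ we have $\eta\to0$. We obtain points $y_n$, independent of $\varphi$, such that $\bar S_t\varphi(\cdot+y_n)\to S_t\varphi$ uniformly. They are bounded, since otherwise $S_t\chi_N\equiv0$ for all $N$. A limit point $\gamma(t)$ satisfies
\[
S_t\varphi=\bar S_t\varphi(\cdot+\gamma(t))\qquad\text{for all }\varphi\in\BUC .
\]
A nonzero function in $C_0$ has no nonzero period, so this identity determines $\gamma(t)$. It follows that $\gamma$ is additive and $\gamma(1)=0$. The process $X_t-\gamma(t)$ has the semigroup $\bar S$ and is regular. Any other admissible function vanishes on the rationals and therefore also leads to $\bar S$, so it equals $\gamma$.
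\end{proof}

\begin{example}
One of the hypotheses of stochastic continuity and tightness is needed, even if unbounded sets of triplets are allowed. For $t>0$ let
\[
E_t=\{n\in\mathbb Z:\mathrm{dist}(n\sqrt2,\mathbb Z)<t\},\qquad S_t\varphi(x)=\sup_{n\in E_t}\varphi(x+n).
\]
The multiples of $\sqrt2$ are dense modulo one, so $E_s+E_t=E_{s+t}$ and $S$ is a nontrivial sublinear semigroup. Suppose that it dominates the semigroup of a classical L\'evy process $Y$. Then $Y_t\in E_t$ almost surely for each $t$. So $Y$ is an integer valued compound Poisson process whose jump sizes lie in $\bigcap_tE_t=\{0\}$, that is, $Y=0$. Hence $S$ is not the upper envelope of any set of L\'evy triplets.

Sublinearity is also needed in Theorem \ref{th:tight}. The choice $S_t\varphi(x)=\sup_y\{\varphi(x+y)-|y|\}$ for all $t>0$ gives a tight convex semigroup that is discontinuous at zero along the rationals.
\end{example}

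We can now show that the construction of Neufeld and Nutz produces every regular process. For $G$-L\'evy processes, the link between the two approaches is studied in \cite{NN,CK}. Given a Borel set $\mathcal U$ of triplets, let $\mathcal P_{\mathcal U}$ be the set of laws under which the canonical c\`adl\`ag process $B$ is a semimartingale with absolutely continuous characteristics whose densities $\theta_s$ lie in $\mathcal U$. (The drift is adjusted as usual for the choice of truncation function.) By \cite[Theorem 2.1]{NN}, $B$ is a L\'evy process under $\mathcal E=\sup_{P\in\mathcal P_{\mathcal U}}E_P$.

\begin{corollary}
Every regular L\'evy process has the finite dimensional distributions of $B$ under $\mathcal E$, for some countable set $\mathcal U\subset\Theta$.
\end{corollary}

\begin{proof}
Let $\mathcal U$ consist of one maximizer for each member of a countable $\|\cdot\|_2$-dense subset of $C_c^3$. Then $\sup_{\mathcal U}L_\theta=G_X$ on $C_c^3$. By (\ref{cut}) and $G_X[w_N]\to0$, equality holds on $C_b^3$. For $P\in\mathcal P_{\mathcal U}$ and $f\in C_b^3$, It\^o's formula gives
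\[
E_P[f(B_t)]-f(0)=E_P\int_0^tA_{\theta_s}f(B_s)\,ds\le t\sup_{s\le t}\mathcal E[Af(B_s)].
\]
The middle term is $O(t)$ uniformly in $P$, so $B$ is stochastically continuous. As $Af\in C_{b.Lip}$, the inequality then yields $G_B\le G_X$. Constant characteristics yield $G_B\ge G_X$, and Theorem \ref{th:exist} applies.
\end{proof}

\section{L\'evy-It\^o decomposition}

As in \cite{HP}, the decomposition is understood in distribution, and its two parts need not be independent.

\begin{definition}
A regular L\'evy process $X$ has a L\'evy-It\^o decomposition if there is a regular $2d$-dimensional L\'evy process $(X^c,X^d)$ such that $X^c+X^d$ has the distributions of $X$, all triplets in the set of $X^c$ have $v=0$, and all triplets in the set of $X^d$ have $a=0$.
\end{definition}

Thus $X^c$ is a generalized $G$-Brownian motion and $X^d$ has no Gaussian part. The criterion turns out to be the small jump condition used in \cite{HP,NN} for the comparison theorem.

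\begin{theorem}\label{th:ito}
Let $X$ be regular, and let $\mathcal U$ be any set of triplets with $G_X=\sup_{\theta\in\mathcal U}L_\theta$. Then $X$ has a L\'evy-It\^o decomposition if and only if
\begin{equation}\label{small}
\lim_{\eps\downarrow0}\ \sup_{(v,q,a)\in\mathcal U}\int_{|z|\le\eps}|z|^2v(dz)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Y$ be regular and let $\pi$ be a linear map. Then $\pi Y$ is regular, with generator $G_Y[f\circ\pi]$. The map $\theta\mapsto\pi\theta$ defined by $L_{\pi\theta}f=L_\theta(f\circ\pi)$ is continuous and affine. By the uniqueness in Theorem \ref{th:LK}, it maps the set of $Y$ onto the set of $\pi Y$. The L\'evy measure of $\pi\theta$ is the image of $v$, with the mass at the origin removed.

We shall also use $g_\eps=\eps^2w_\eps$. These functions decrease to zero as $\eps\downarrow0$, and
\[
\tfrac12|z|^2\,1_{\{|z|\le\eps\}}\le g_\eps(z)\le|z|^2\wedge\eps^2,\qquad L_{(v,q,a)}g_\eps=\tr[a]+\int g_\eps\,dv .
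\]

Suppose that a decomposition exists. Each L\'evy measure of $(X^c,X^d)$ is concentrated on $\{0\}\times\R^d$, so the sets of $X$ and of $X^d$ contain the same L\'evy measures. On the compact set of $X^d$, the continuous functions $\theta\mapsto L_\theta g_\eps=\int g_\eps\,dv$ decrease to zero. By Dini's theorem they do so uniformly. Since $\mathcal U$ is contained in the set of $X$, (\ref{small}) follows.

Conversely, assume (\ref{small}). Define a sublinear generator on $C_b^3(\R^{2d})$ by
\[
\tilde G[f]=\sup_{(v,q,a)\in\mathcal U}\{L_{(0,q,a)}f(\cdot,0)+L_{(v,0,0)}f(0,\cdot)\}.
\]
Since $\tilde G[w_R]=G_X[w_R]\to0$, it is the generator of a regular process $(X^c,X^d)$. The sum $X^c+X^d$ has generator $G_X$, and hence the distributions of $X$. The generator of $X^c$ vanishes on functions that are zero near the origin, so its triplets have $v=0$. For each $r>0$, every triplet $(v',q',a')$ of $X^d$ satisfies
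\[
\tr[a']\le G_{X^d}[g_\eps]\le\sup_{\mathcal U}\int_{|z|\le r}|z|^2v(dz)+\eps^2\sup_{\mathcal U}v(|z|>r).
\]
Letting $\eps\downarrow0$ and then $r\downarrow0$ gives $a'=0$.
\end{proof}

\begin{example}
For $d=1$, the generator
\[
G[f]=\sup_{0<r\le1}\frac{f(r)+f(-r)-2f(0)}{2r^2}
\]
defines a regular L\'evy process with bounded jumps. Condition (\ref{small}) fails, so the process has no L\'evy-It\^o decomposition. Consequently no set of triplets representing $G$ satisfies (\ref{small}). Equation (\ref{pide}) is nevertheless well posed by Theorem \ref{th:visc}.
\end{example}

\section{Infinitely divisible distributions}

A sum of $k$ successively independent copies of a random vector with operator $T$ has the operator $T^k$. So the next theorem is the sublinear version of the theorems of L\'evy and Khintchine on infinitely divisible laws and on row-wise i.i.d.\ triangular arrays.

\begin{theorem}\label{th:id}
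For a tight sublinear distribution $F$ with operator $T$, the following are equivalent.
\begin{description}
\item[(a)] For every $n$ there is a sublinear convolution operator $T_n$ with $T_n^n=T$.
\item[(b)] There are sublinear convolution operators $T_n$ and integers $k_n\to\infty$ such that $T_n^{k_n}\varphi(0)\to F[\varphi]$ for all $\varphi\in C_{b.Lip}$.
\item[(c)] $F$ is the distribution of $X_1$ for a regular L\'evy process $X$.
\end{description}
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b). Assume (b) and consider the sublinear generators $G_n[f]=k_n(T_nf(0)-f(0))$. Given $0<\eps\le1/4$, we have $F[\rho_R]<\eps$ for all large $R$. For each such $R$, Corollary \ref{co:sub} gives $|G_n[f]|\le c_d\,\eps\|f(R\,\cdot)\|_2$ for all $f$, once $n$ is large. Hence, after discarding finitely many $n$,
\[
|G_n[f]-G_n[g]|\le C\|f-g\|_2,\qquad\lim_{R\to\infty}\limsup_{n\to\infty}G_n[w_R]=0 .
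\]
By the Arzel\`a-Ascoli theorem, the set $\{f\chi_N:\|f\|_3\le1\}$ is totally bounded for $\|\cdot\|_2$. So a diagonal subsequence of $G_n$ converges uniformly on this set for every integer $N$. By (\ref{cut}),
\[
|G_n[f]-G_n[f\chi_N]|\le2\|f\|\,G_n[w_N].
\]
Therefore the subsequence converges uniformly on the unit ball of $C_b^3$ to a sublinear generator $G$. Along it, $(T_n,1/k_n)$ is a scheme for $G$. By Lemma \ref{le:scheme}, $F$ is the distribution at time one of the process with generator $G$. This process is regular by Proposition \ref{pr:tight}.
\end{proof}

In the classical theory the process in (c) is unique. This is no longer true here, even if all triplets are of compound Poisson type.

\begin{theorem}\label{th:nonunique}
There are two regular L\'evy processes on $\R$ whose generators differ and whose distributions agree at all integer times. Their triplets are of compound Poisson type, with $\sup_\Theta\int(1+|z|)\,v(dz)<\infty$.
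\end{theorem}

\begin{proof}
The idea is to let a linear flow rotate one band of frequencies, and to add a nonlinear term whose effect at integer times depends only on its average over the rotation.

We write $\hat g(\xi)=\int e^{-i\xi x}g(x)\,dx$. Let $p$ be the probability density proportional to $(\sin(x/4)/x)^4$, so that $\hat p$ is supported in $[-1,1]$. The density $b=p*p$ has a finite first moment, and
\[
b(x)\ge c\int_{-1}^1p(x-y)\,dy\ge c'(1+|x|)^{-4}.
\]
Let $\sigma$ be a real even Schwartz function such that $\hat\sigma=1$ on $[-1,1]$ and $\hat\sigma$ is supported in $[-2,2]$. Choose $K$ so large that
\[
\ell(x):=Kb(x)-2\pi\sigma(x)\sin4x\ge2b(x)\qquad\text{for all }x .
\]
Then $\hat\ell(0)=K$, $\hat\ell=i\pi$ on $[3,5]$, and $\hat\ell(\xi)=0$ for $7\le|\xi|\le9$.

Put $W\varphi=\ell*\varphi-K\varphi$. Let $Z$, $H$ and $B_\pm$ be the convolutions with $p(x)e^{4ix}$, $p(x)\cos8x$ and $p(x)(1\pm\cos8x)$, respectively. The Fourier transforms of the kernels show that
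\begin{equation}\label{alg}
Z1=0,\qquad ZB_\pm=0,\qquad ZW=(i\pi-K)Z,\qquad WH=-KH .
\end{equation}
Define, on $\BUC$,
\[
A^\pm\varphi=W\varphi+B_\pm|\re Z\varphi|+B_\mp|\im Z\varphi| .
\]
These operators are sublinear, commute with translations, and are unchanged when a constant is added to $\varphi$. We have $|Z\phi|\le p*|\phi|$ and $(B_++B_-)\phi=2p*\phi$. So if $\varphi\ge\psi$ with equality at $x$, then
\begin{equation}\label{mono}
A^\pm\varphi(x)-A^\pm\psi(x)\ge(\ell-2b)*(\varphi-\psi)(x)\ge0 .
\end{equation}
Thus $G^\pm[f]=A^\pm f(0)$ are sublinear generators. They satisfy
\[
|G^\pm[f]|\le\int|f(z)-f(0)|\,(\ell+2b)(-z)\,dz .
\]
The same bound holds for every $L_\theta\le G^\pm$. Hence $L_\theta f=\int(f-f(0))\,dv$ with $v(dz)\le(\ell+2b)(-z)\,dz$. So the two processes are regular and of the stated type. Let $S^\pm$ be their semigroups.

For $\varphi\in\BUC$ put $\zeta_s=e^{i\pi s}Z\varphi$ and
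\[
u^\pm(t)=e^{tW}\varphi+\int_0^te^{(t-s)W}e^{-Ks}\big(B_\pm|\re\zeta_s|+B_\mp|\im\zeta_s|\big)\,ds .
\]
By (\ref{alg}), $Zu^\pm(t)=e^{-Kt}\zeta_t$, and therefore $\partial_tu^\pm=A^\pm u^\pm$ in $\BUC$. The functions $u^\pm$ are bounded, and by (\ref{mono}) they are viscosity solutions. Theorem \ref{th:visc} gives $u^\pm(t)=S_t^\pm\varphi$. Since $B_+-B_-=2H$ and $WH=-KH$,
\[
S_t^+\varphi-S_t^-\varphi=2e^{-Kt}H\int_0^t\big(|\re\zeta_s|-|\im\zeta_s|\big)\,ds .
\]
Over a time interval of length one, $|\re\zeta_s|$ and $|\im\zeta_s|$ both have the integral $\frac2\pi|Z\varphi|$. Hence $S_n^+=S_n^-$ for every integer $n\ge0$.

Finally take $\varphi(x)=2\cos4x$, so that $Z\varphi(x)=e^{4ix}$. The Fourier series of $|\cos4x|-|\sin4x|$ contains only frequencies divisible by $8$, and its first term is $\frac8{3\pi}\cos8x$. Thus $A^+\varphi-A^-\varphi=\frac8{3\pi}\cos8x$, and $G^+\ne G^-$.
\end{proof}

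\begin{remark}
The example uses kernels with compactly supported Fourier transforms, and these have no exponential moments. We do not know whether the distribution of $X_1$ determines a regular process with bounded jumps.
\end{remark}

\section{Appendix}

We prove the comparison theorem for (\ref{pide}) with an arbitrary generator $G$. Let $S$ be its semigroup from Theorem \ref{th:exist}, whose proof did not use viscosity solutions. We compare subsolutions and supersolutions only with smooth functions. This avoids the doubling of variables, and with it condition (\ref{small}). To make suprema attained we add a small bump, as in the variational principle of \cite{DGZ}. The bump is small in $\|\cdot\|_2$, so tightness is not needed.

\begin{lemma}\label{le:barrier}
Let $0\le t_1<t_2$ and $U\in C_b^\infty([t_1,t_2]\times\R^d)$. If $u$ is a viscosity subsolution, $\partial_tU\ge AU$ and $u(t_1)\le U(t_1)$, then $u\le U$ on $[t_1,t_2)\times\R^d$. The same holds for supersolutions with all inequalities reversed.
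\end{lemma}

\begin{proof}
Suppose not. Then for some $\eta>0$ the function $\Phi=u-U-\eta/(t_2-t)$ has a supremum $m>0$ on $[t_1,t_2)\times\R^d$. For $0<\eps<m\wedge1$, choose $(s,y)$ with $\Phi(s,y)>m-\eps$.

The upper semicontinuous function $\Phi(t,x)+\eps\chi(x-y)$ exceeds $m$ at $(s,y)$. It is at most $m$ when $|x-y|\ge2$ or $t=t_1$, and it tends to $-\infty$ uniformly as $t\uparrow t_2$. So it attains its maximum at a point $(\bar t,\bar x)$ with $t_1<\bar t<t_2$. Up to an additive constant,
\[
\psi(t,x)=U(t,x)+\eta/(t_2-t)-\eps\chi(x-y)
\]
touches $u$ from above on the strip at $(\bar t,\bar x)$. Let $\lambda(t)\in[0,1]$ be smooth, compactly supported in $(t_1,t_2)$, and equal to $1$ near $\bar t$. Then $\lambda\psi+(1-\lambda)\|u\|$ is an admissible test function. Since $G$ is Lipschitz on $\|\cdot\|_2$-balls, at $(\bar t,\bar x)$ we get
\[
\partial_tU+\frac{\eta}{(t_2-t_1)^2}\le A(U-\eps\chi(\cdot-y))\le AU+C\eps ,
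\]
with $C$ independent of $\eps$. For small $\eps$ this contradicts $\partial_tU\ge AU$. Only the Lipschitz property of $G$ was used, so the argument for supersolutions is symmetric.
\end{proof}

\begin{theorem}\label{th:comp}
(Comparison theorem) Let $G$ be a generator and $\varphi\in\BUC$. If $\underline u$ is a viscosity subsolution and $\overline u$ is a viscosity supersolution of (\ref{pide}), then
\[
\underline u(t,\cdot)\le S_t\varphi\le\overline u(t,\cdot)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Let $u(t)=S_t\varphi$ and define $u^\eps$ by (\ref{kry}). Jensen's inequality gives $S_\delta u^\eps(t)\le u^\eps(t+\delta)$, so $\partial_tu^\eps\ge Au^\eps$ by (\ref{unif}). Lemma \ref{le:barrier} yields $\underline u\le u^\eps+\|u^\eps(0)-\varphi\|$. Since $u^\eps\to u$ uniformly, $\underline u\le u$.

For the second inequality, let $t_1\ge0$ and let $f\in C_b^\infty$ satisfy $f\le\overline u(t_1)$. If $\alpha(\theta)<\infty$, the function
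\[
U(t)=P_{t-t_1}^\theta f-(t-t_1)\alpha(\theta)
\]
satisfies $\partial_tU=A_\theta U-\alpha(\theta)\le AU$. By Lemma \ref{le:barrier}, $P_\delta^\theta f-\delta\alpha(\theta)\le\overline u(t_1+\delta)$ for all $\delta>0$. Each $\phi\in\BUC$ is a uniform limit of smaller functions in $C_b^\infty$. Hence $\phi\le\overline u(t_1)$ implies $I_\delta\phi\le\overline u(t_1+\delta)$. By induction $I_{t/n}^n\varphi\le\overline u(t)$ for large $n$, and the left side converges to $S_t\varphi$ by Theorem \ref{th:exist}.
\end{proof}

\begin{corollary}
Let $\mathcal U$ be a nonempty set of L\'evy triplets such that
\[
\sup_{(v,q,a)\in\mathcal U}\Big\{\int(1\wedge|z|^2)\,v(dz)+|q|+\tr[a]\Big\}<\infty .
\]
Then $\partial_tu=\sup_{\theta\in\mathcal U}A_\theta u$ has exactly one viscosity solution for each initial condition in $\BUC$.
\end{corollary}

By (\ref{size}), this bound is also necessary for $\sup_{\mathcal U}L_\theta f$ to be finite for all $f\in C_b^3$.

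\end{document}
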